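\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\too}{\longrightarrow}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\isomto}{\xrightarrow{\ \sim\ }}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sHom}{\mathscr{H}\!om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{F}
\DeclareMathOperator{\Fdiv}{Fdiv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{counter}[subsubsection]{$\!\!$}
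\newtheorem{subcounter}[subsection]{$\!\!$}
\newenvironment{defi}{\begin{counter}\rm{\bf Definition.}}{\end{counter}}
\newenvironment{lemma}{\begin{counter}{\bf Lemma.}}{\end{counter}}
\newenvironment{prop}{\begin{counter}{\bf Proposition.}}{\end{counter}}
\newenvironment{theo}{\begin{counter}{\bf Theorem.}}{\end{counter}}
\newenvironment{coro}{\begin{counter}{\bf Corollary.}}{\end{counter}}
\newenvironment{rema}{\begin{counter}\rm{\bf Remark.}}{\end{counter}}
\newenvironment{exam}{\begin{counter}\rm{\bf Example.}}{\end{counter}}
\newenvironment{noth}[1]{\begin{counter}{\bf #1.}\rm}{\end{counter}}
\newenvironment{noth*}[1]{\begin{subcounter}{\bf #1.}\rm
  \addcontentsline{toc}{subsection}{\thesubsection. #1}}{\end{subcounter}}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\bf\Large Local constancy of unramified $\Frob$-divided objects

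\medskip

and the \'etale fundamental pro-groupoid}

\bigskip
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\begin{minipage}{14.5cm}
{\small {\bf Abstract.} Let $S$ be an algebraic space of characteristic
$p$, let $\sX$ be a flat, finitely presented algebraic stack over $S$,
and let $\sM$ be a quasi-separated Deligne-Mumford stack over $S$.
Huang, Orecchia and Romagny proved that the $\Frob$-divided objects of
$\sM$ over $\sX$ are the morphisms from the \'etale fundamental
pro-groupoid $\Pi_1(\sX/S)$ to $\sM$, when $S$ is noetherian and the
fibres of $\sX$ are geometrically reduced. We give a short proof.
Krull's intersection theorem, applied to the diagonal, shows that an
$\Frob$-divided object factors locally through an \'etale $S$-space.
These local factorizations are glued by taking a union of open
subspaces in a groupoid. The proof also shows that, over a
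quasi-compact and quasi-separated base, either one of the two
hypotheses is enough.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\begin{noth*}{Motivation}
A theorem of Katz, published by Gieseker \cite{Gi75}, identifies
stratified bundles on a smooth variety of characteristic $p$ with
$\Frob$-divided bundles, which are bundles with compatible descents
along all iterates of Frobenius. One direction has a simple
explanation: the iterates of Frobenius cut out a cofinal system of
infinitesimal neighbourhoods of the diagonal. For later work on these
bundles, see dos Santos \cite{DS07}, Esnault and Mehta \cite{EM10}, and
Tonini and Zhang \cite{TZ19}.

Huang, Orecchia and Romagny \cite{HOR19}, \cite{HOR22} replaced vector
bundles by the objects of a Deligne-Mumford stack. They showed that
$\Frob$-divided objects are then classified by a relative \'etale
fundamental pro-groupoid. In this article we reprove their theorem by
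going back to the diagonal.
\end{noth*}

\begin{noth*}{Classification of unramified $\Frob$-divided objects}
As in \cite{HOR19}, a morphism with geometrically reduced fibres is
called {\em separable}. We write $\Fdiv(\sM)$ for the stack of
$\Frob$-divided objects of $\sM$, and $\Pi_1(\sX/S)$ for the pro-object
formed by the surjections from $\sX$ to finitely presented \'etale
$S$-stacks. The definitions are recalled in \ref{defi:Fdiv}
and~\ref{defi:Pi1}.

\bigskip

\noindent{\bf Theorem A.}
{\em Let $S$ be a quasi-compact, quasi-separated algebraic space of
characteristic~$p$. Let $\sX$ be a flat, finitely presented algebraic
stack and $\sM$ a quasi-separated Deligne-Mumford stack, both over $S$.
Assume that $S$ is noetherian or that $\sX\to S$ is separable. Then the
natural functor
\[
\Hom(\Pi_1(\sX/S),\sM)\too\Hom(\sX,\Fdiv(\sM))
\]
is an equivalence, functorial in $\sX$ and $\sM$. In the separable
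case, the equivalences obtained over the affine $S$-schemes form an
isomorphism of stacks.}

\bigskip

See Theorem~\ref{theo:main} and Corollary~\ref{coro:stacks}. Theorem~A
of \cite{HOR19} is the case where both hypotheses hold. The last
assertion involves non-noetherian bases even if $S$ is noetherian, and
this is why we treat them. Its precise meaning is discussed
in~\ref{noth:stacks}. If both hypotheses are dropped, the theorem fails
(Example~\ref{exam:sharp}).

It follows that the Frobenius twists of $\sX$ have colimit
$\Pi_1(\sX/S)$ among pro-objects of quasi-separated Deligne-Mumford
stacks, and colimit $\pi_0(\sX/S)$ among algebraic spaces in the
separable case. This is Theorem~A$'$ of \cite{HOR19}; see
Corollary~\ref{coro:coperfection}. The published article \cite{HOR22}
considers a pro-groupoid that generalizes the enlarged fundamental
group of SGA~3. Our proof also applies with arbitrary \'etale stacks
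and arbitrary Deligne-Mumford targets, and is shorter in that setting
(Remark~\ref{rema:enlarged}).
\end{noth*}

\begin{noth*}{Locally constant morphisms; $\Frob$-divided functions}
We call a morphism $\sX\to\sM$ {\em locally constant} if, locally for
the smooth topology of $\sX$, it factors through an \'etale algebraic
space over $S$. Theorem~A is deduced from two statements. The first
holds in any characteristic.

\bigskip

\noindent{\bf Theorem B.}
{\em Let $S$ be a quasi-compact, quasi-separated algebraic space,
$\sX/S$ a flat, finitely presented algebraic stack and $\sM/S$ a
quasi-separated Deligne-Mumford stack. Then $\Hom(\Pi_1(\sX/S),\sM)$ is
equivalent to the full subcategory of locally constant morphisms in
$\Hom(\sX,\sM)$.}

\bigskip

\noindent{\bf Theorem C.}
{\em Let $R\to A$ be a flat, finitely presented map of $\FF_p$-algebras,
with $R$ noetherian or $R\to A$ separable. Set
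$A_\infty=\bigcap_i R[A^{p^i}]$. Then $\Spec A\to\Spec A_\infty$ factors
through an \'etale algebraic space over $R$.}

\bigskip

See Theorems~\ref{theo:lc} and~\ref{theo:functions}. The reason for
Theorem~C is that, for $a\in A_\infty$, the function
$a\otimes1-1\otimes a$ vanishes to infinite order along the diagonal.
Over a noetherian ring it therefore vanishes near the diagonal.

Let us compare this with the proof in \cite{HOR19}; all our comparisons
and section numbers refer to that version of the article. There, the
affine case (\S\S\,4.2--4.3) is first proved over an artinian ring,
using Rosenlicht's theorem on units. It is extended to noetherian rings
by completion, a pushout formula for $\pi_0$ and induction on the
dimension. Krull's theorem on the diagonal replaces all of these steps.
The passage to stacks (\S\S\,3.3 and 5.1--5.5) uses two more pushout
formulas, and a theory of pregroupoids and of the groupoids that they
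freely generate. Here the groupoid is generated inside one that already
exists, so it is just a union of open subspaces.

Several ideas are borrowed. The plan of going from an affine atlas to
an \'etale quotient stack, and the use of an Isom stack to descend
isomorphisms, come from \cite{HOR19}. Vanishing to infinite order along
the diagonal is the observation behind Katz's theorem. Dividing by an
open equivalence relation is how $\pi_0$ is constructed in
\cite[6.8]{LMB00} and \cite{Rom11}. The flatness of the cokernel of
Frobenius, needed here only over non-noetherian bases, is due to
Dumitrescu \cite{Du95}. No result of \cite{HOR19} or \cite{HOR22} is
used.
\end{noth*}

\begin{noth*}{Overview of the paper and notations}
Section~\ref{sec:frobenius} contains the formal properties of
Frobenius. Theorems~B, C and A are proved in Sections~\ref{sec:lc},
\ref{sec:functions} and~\ref{sec:main} respectively.

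We follow the conventions of \cite{SP}. In particular, finitely
presented morphisms are quasi-compact and quasi-separated, and
unramified morphisms are only required to be locally of finite type.
An {\em \'etale stack} over $S$ is a Deligne-Mumford stack with an
\'etale atlas that is \'etale over $S$. {\em Representable} means
representable by algebraic spaces, and {\em fppf} means flat and
locally of finite presentation, without surjectivity. The symbol $\Hom$
denotes the groupoid of $S$-morphisms, and limits and colimits of
groupoids are 2-categorical.

We use freely that fppf morphisms are open, that an unramified fppf
morphism is \'etale, and that being fppf can be checked after
precomposing with an fppf surjection
\cite[2.4.6, 17.6.2, 2.2.11, 17.7.5]{EGA}.
\end{noth*}

\section{Frobenius and $\Frob$-divided objects}
\label{sec:frobenius}

In this section $S$ is an algebraic space of characteristic $p$. We
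recall the definitions (\ref{ss:definitions}) and record two forms of
the fact that Frobenius does not affect \'etale morphisms
(\ref{ss:etale}).

\subsection{Definitions}
\label{ss:definitions}

\begin{noth}{Relative Frobenius}
For an algebraic stack $\sX$ over $S$, let $\sX^{(i)}$ be its base
change along the $i$-th power of the absolute Frobenius of $S$. The
relative Frobenius $\Frob_\sX:\sX\to\sX^{(1)}$ is surjective, is
natural in $\sX$ and commutes with base change. In particular
$(\Frob_\sX)^{(1)}\simeq\Frob_{\sX^{(1)}}$. We write
$\Frob^i:\sX\to\sX^{(i)}$ for the iterates. For $\Spec A$ over
$\Spec R$, the morphism $\Frob^i$ is the universal homeomorphism given
by
\[
A^{(i)}=A\otimes_{R,\Frob^i}R\too A,\qquad a\otimes r\longmapsto ra^{p^i}.
\]
The image of this map is $R[A^{p^i}]$, the $R$-linear span of the
$p^i$-th powers.
\end{noth}

\begin{defi}\label{defi:Fdiv}
For a stack $\sM$ over $S$, the stack $\Fdiv(\sM)=\Fdiv_S(\sM)$ is
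defined by $\Fdiv(\sM)(T)=\lim_i\sM(T^{(i)})$, with transition functors
given by relative Frobenius.
\end{defi}

The stack $T\mapsto\sM(T^{(i)})$ is the Weil restriction of $\sM$ along
the $i$-th Frobenius of $S$, and Weil restriction is right adjoint to
base change. Hence
\begin{equation}\label{eq:lim}
\Hom(\sX,\Fdiv(\sM))=\lim_i\Hom(\sX^{(i)},\sM).
\end{equation}
Thus an $\Frob$-divided object of $\sM$ over $\sX$ is a sequence of
morphisms $x_i:\sX^{(i)}\to\sM$ together with isomorphisms
$x_i\simeq x_{i+1}\circ\Frob_{\sX^{(i)}}$.

\subsection{Frobenius and \'etale morphisms}
\label{ss:etale}

\begin{lemma}\label{lemma:etale target}
If $\sE$ is an \'etale stack over $S$, then
$\Frob_\sX^*:\Hom(\sX^{(1)},\sE)\to\Hom(\sX,\sE)$ is an equivalence for
every algebraic stack $\sX/S$. In particular $\Fdiv(\sE)\to\sE$ is an
isomorphism.
\end{lemma}

\begin{proof}
The relative Frobenius of an \'etale morphism of schemes is an
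isomorphism \cite[Tag~0EBS]{SP}. Using \'etale presentations, we get
the same for algebraic spaces and then for $\sE$. The functor
$h\mapsto\Frob_\sE^{-1}\circ h^{(1)}$ is a quasi-inverse to
$\Frob_\sX^*$. Indeed, for $h:\sX\to\sE$ and $k:\sX^{(1)}\to\sE$ there
are natural isomorphisms
\[
h^{(1)}\circ\Frob_\sX\simeq\Frob_\sE\circ h,\qquad
(k\circ\Frob_\sX)^{(1)}\simeq k^{(1)}\circ\Frob_{\sX^{(1)}}
\simeq\Frob_\sE\circ k.
\]
\end{proof}

\begin{lemma}\label{lemma:lift}
Let $v:U\to V$ be a morphism of affine schemes over an affine base $S$,
and let $V\to\sM$ be an \'etale morphism to an algebraic $S$-stack. If
$U\to\sM$ factors through $\Frob^i:U\to U^{(i)}$ up to isomorphism,
then $v$ factors through $\Frob^i$.
\end{lemma}

\begin{proof}
The algebraic space $U^{(i)}\times_\sM V$ is \'etale over $U^{(i)}$,
and $v$ defines a section of its pullback to $U$. Pullback along a
universal homeomorphism of schemes is an equivalence on \'etale
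algebraic spaces \cite[Tag~05ZG]{SP}. So this section descends to
$U^{(i)}$.
\end{proof}

\section{Locally constant morphisms and the \'etale fundamental
pro-groupoid}
\label{sec:lc}

Here the characteristic is arbitrary. We fix a quasi-compact,
quasi-separated algebraic space~$S$, a flat, finitely presented
algebraic stack $\sX/S$ and a quasi-separated Deligne-Mumford stack
$\sM/S$. We recall the definition of $\Pi_1(\sX/S)$
in~\ref{ss:Pi1} and prove Theorem~B in~\ref{ss:gluing}.

\subsection{The \'etale fundamental pro-groupoid}
\label{ss:Pi1}

All the \'etale objects in this section come from the following lemma.

\begin{lemma}\label{lemma:image}
Let $\sY\xrightarrow{a}\sZ\xrightarrow{b}\sT$ be morphisms of algebraic
stacks, with $ba$ fppf. Assume that $b$ is \'etale, or that $b$ is
representable and unramified. Then $a$ is fppf, and its image is an
open substack of $\sZ$ which is \'etale over $\sT$.
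\end{lemma}

\begin{proof}
In both cases the diagonal of $b$ is \'etale. In the factorization
$\sY\to\sY\times_\sT\sZ\to\sZ$ of~$a$, the first arrow is a base change
of this diagonal and the second is a base change of $ba$. So $a$ is
fppf and has open image $\sZ'$. As $\sY\to\sZ'$ is an fppf surjection,
$\sZ'\to\sT$ is fppf. It is therefore \'etale.
\end{proof}

\begin{defi}\label{defi:Pi1}
Let $\sfE(\sX)$ be the 2-category whose objects are the surjective
$S$-morphisms $h:\sX\to\sE$ to finitely presented \'etale stacks. An
arrow from $h':\sX\to\sE'$ to $h$, called a {\em refinement} of $h$, is
a morphism $k:\sE'\to\sE$ with an isomorphism $\gamma:kh'\simeq h$. A
2-arrow is an isomorphism $k_1\simeq k_2$ compatible with $\gamma_1$
and $\gamma_2$. The {\em \'etale fundamental pro-groupoid}
$\Pi_1(\sX/S)$ is the pro-object $h\mapsto\sE$ indexed by $\sfE(\sX)$,
so that
\[
\Hom(\Pi_1(\sX/S),\sM)=\colim_{h\in\sfE(\sX)}\Hom(\sE,\sM).
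\]
\end{defi}

\begin{lemma}\label{lemma:isoms}
Let $h:\sX\to\sE$ be an object of $\sfE(\sX)$ and let $f,g:\sE\to\sM$
be morphisms.
\begin{itemize}
\item[\rm(1)] An isomorphism $f\simeq g$ is determined by its pullback
along $h$.
\item[\rm(2)] Every isomorphism $\alpha:fh\simeq gh$ is the pullback of
an isomorphism $fk\simeq gk$, for some refinement $k$ of $h$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lemma:image}, $h$ is an fppf surjection.

(2) The stack $\sI=\underline{\rm Isom}(f,g)\to\sE$ is a base change of
the diagonal of $\sM$, so it is representable and unramified over
$\sE$. The isomorphism $\alpha$ is a lift $\sX\to\sI$ of $h$. By
Lemma~\ref{lemma:image}, the image $\sE'$ of this lift is open in $\sI$
and \'etale over $\sE$. The tautological isomorphism on $\sE'$ pulls
back to $\alpha$. Finally $\sE'$ is finitely presented: it is
quasi-compact because $\sX$ is, and quasi-separated because $\sI$ is.
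\end{proof}

These lemmas show that $\sfE(\sX)$ is cofiltered, as the definition
requires. It contains the image of $\sX$ in $S$. Two objects are
refined by the image of $\sX$ in the product of their targets. By
Lemma~\ref{lemma:isoms}, applied with an \'etale stack in place of
$\sM$, parallel 2-arrows are equal and parallel arrows become
2-isomorphic on a refinement.

\subsection{Gluing local factorizations}
\label{ss:gluing}

\begin{defi}
A morphism $x:\sX\to\sM$ is {\em locally constant} if there is a smooth
covering $\{U_j\to\sX\}$ by schemes such that each $U_j\to\sM$ factors,
up to isomorphism, through an \'etale algebraic space over $S$. These
morphisms form a full subcategory $\LC(\sX,\sM)$ of $\Hom(\sX,\sM)$.
\end{defi}

\begin{theo}\label{theo:lc}
Composition with $\sX\to\Pi_1(\sX/S)$ is an equivalence
\[
\Hom(\Pi_1(\sX/S),\sM)\isomto\LC(\sX,\sM).
\]
\end{theo}

\begin{proof}
A composite $\sX\to\sE\to\sM$ with $\sE$ \'etale is locally constant,
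as one sees by pulling back an \'etale atlas of $\sE$. Since the
colimit in~\ref{defi:Pi1} is filtered, Lemma~\ref{lemma:isoms} says
that our functor is fully faithful. It remains to factor a given
locally constant morphism $x$ through an object of $\sfE(\sX)$.

\medskip

\noindent Step 1. We choose an atlas. Cover the \'etale spaces in the
definition by affine \'etale schemes, and refine the $U_j$ accordingly
by affine schemes. Finitely many of the latter cover $\sX$. Taking
disjoint unions, we get a smooth surjection $u:U\to\sX$ with $U$
affine, an affine scheme $E$ \'etale over $S$, and morphisms
$q:U\to E$ and $e:E\to\sM$ with an isomorphism $xu\simeq eq$. By
Lemma~\ref{lemma:image} the image of $q$ is open, and we replace $E$ by
it. Now $E$ is a quasi-compact separated scheme and $q$ is surjective.

Consider the groupoids
\[
P=U\times_\sX U\toto U\qquad\mbox{and}\qquad G=E\times_\sM E\toto E.
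\]
The isomorphism $xu\simeq eq$ induces a morphism of groupoids $P\to G$
over $q$. The algebraic space~$P$ is quasi-compact and fppf over $S$.
The algebraic space $G$ is unramified over $E\times_SE$, hence
over~$S$.

\medskip

\noindent Step 2. We construct an \'etale subgroupoid of $G$. By
Lemma~\ref{lemma:image}, the image $K_1$ of $P\to G$ is open in $G$ and
\'etale over $S$. It is stable under inversion, and it contains the
unit section because $q$ is surjective. Define $K_{n+1}$ inductively as
the image of the composition map
\[
K_1\times_EK_n\too G.
\]
The source of this map is \'etale over $S$. So by the same lemma,
$K_{n+1}$ is open in $G$ and \'etale over~$S$. The $K_n$ are
quasi-compact and form an increasing sequence. Their union $H$ is an
open subgroupoid of $G$, \'etale over $S$, through which $P\to G$
factors.

Therefore $\sE=[E/H]$ is an \'etale stack, and $P\to H$ induces a
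surjection $h:\sX=[U/P]\to\sE$. The tautological isomorphism on $G$,
restricted to $H$, descends $e$ to a morphism $f:\sE\to\sM$. By the
definition of $P\to G$, the isomorphism $xu\simeq eq\simeq fhu$
respects the descent data on $P$. Hence $x\simeq fh$.

\medskip

\noindent Step 3. We check that $\sE$ is finitely presented. As $\sM$
is quasi-separated, $G$ is quasi-compact and quasi-separated. So it is
enough to show that $H=K_d$ for some $d$.

A locally quasi-finite morphism of schemes with quasi-compact source
has geometric fibres of bounded cardinality \cite[Tag~03JA]{SP}.
Applying this to an affine \'etale cover of $G$, we find $d\ge1$ such
that each geometric point $z$ of $E$ is the source of at most $d$
arrows of $G$. Let $K_n(z)$ be the set of those arrows that lie in
$K_n$. Then $K_{n+1}(z)$ consists of the composites of an element of
$K_n(z)$ with an arrow of $K_1$. Thus the increasing sequence of
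nonempty sets $K_n(z)$ is constant as soon as two consecutive terms
agree, which happens for some $n\le d$. So the open subspaces $K_d$ and
$H$ have the same geometric points, and are equal.
\end{proof}

\section{$\Frob$-divided functions}
\label{sec:functions}

This section is devoted to Theorem~C. We give a criterion for local
constancy in~\ref{ss:criterion} and verify it in~\ref{ss:krull}.
Throughout, $R\to A$ is a flat, finitely presented ring map, with
$S=\Spec R$ and $U=\Spec A$. For $a\in A$ we set
\[
\delta(a)=a\otimes1-1\otimes a\in A\otimes_RA.
\]
For a subset $B\subset A$, we let $W_B$ be the largest open subscheme
of $U\times_SU$ on which $\delta(b)$ is the zero function for all
$b\in B$.

\subsection{Open equivalence relations}
\label{ss:criterion}

\begin{lemma}\label{lemma:relation}
Assume that $W_B$ contains the diagonal. Then $W_B$ is an equivalence
relation on~$U$, the quotient $U/W_B$ is an \'etale algebraic space
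over $S$, and $U\to\Spec R[B]$ factors through it.
\end{lemma}

\begin{proof}
The relation $W=W_B$ is reflexive and symmetric. On the open subscheme
$W'=\pr_{12}^{-1}W\cap\pr_{23}^{-1}W$ of $U\times_SU\times_SU$ we have
\[
\pr_{13}^*\delta(b)=\pr_{12}^*\delta(b)+\pr_{23}^*\delta(b)=0
\qquad(b\in B).
\]
Since $\pr_{13}$ is fppf, $\pr_{13}(W')$ is open and the $\delta(b)$
vanish on it. Hence $\pr_{13}(W')\subset W$, which is transitivity.

The projections $W\toto U$ are fppf. By Artin's theorem
\cite[Tag~04S6]{SP}, the quotient sheaf $E=U/W$ is an algebraic space
and $U\to E$ is an fppf surjection. Thus $E\to S$ is fppf. Its diagonal
is an open immersion, because it pulls back to $W\subset U\times_SU$.
So $E\to S$ is \'etale. Finally $U\to\Spec R[B]$ is $W$-invariant by
the definition of $W$.
\end{proof}

\subsection{Vanishing near the diagonal}
\label{ss:krull}

Now let $R$ have characteristic $p$, and set $A_i=R[A^{p^i}]$ and
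$A_\infty=\bigcap_iA_i$.

\begin{theo}\label{theo:functions}
If $R$ is noetherian or $R\to A$ is separable, then $W_{A_\infty}$
contains the diagonal. Consequently $U\to\Spec A_\infty$ factors
through an \'etale algebraic space over $S$.
\end{theo}

\begin{proof}
The second assertion follows from the first by
Lemma~\ref{lemma:relation}.

\medskip

\noindent Case 1. The ring $R$ is noetherian. Let
$I\subset A\otimes_RA$ be the ideal of the diagonal. The map $\delta$
is $R$-linear and $\delta(a^{p^i})=\delta(a)^{p^i}$, so
$\delta(A_i)\subset I^{p^i}$. Therefore
\[
\delta(A_\infty)\subset\bigcap_nI^n.
\]
The ring $A\otimes_RA$ is noetherian. By Krull's intersection theorem
\cite[Th.~8.9]{Ma86}, some $c\in1+I$ annihilates $\bigcap_nI^n$. The
open set where $c$ is invertible contains the diagonal and lies in
$W_{A_\infty}$.

\medskip

\noindent Case 2. The map $R\to A$ is separable. We first treat a
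single $a\in A_\infty$. By noetherian approximation
\cite[8.9.1, 11.2.6, 9.7.7, 9.3.3]{EGA}, there are a noetherian subring
$R'\subset R$ and a flat, separable $R'$-algebra $A'$ of finite type
such that $A=A'\otimes_{R'}R$ and $a$ comes from some $a'\in A'$. We
claim that $a'\in A'_\infty$.

The relative Frobenius $\Frob^i:A'^{(i)}\to A'$ is finite. It is
injective on the fibres over $R'$, because the fibres of $A'^{(i)}$ are
reduced and $\Frob^i$ is a factor of their $p^i$-th power map. Recall
the local criterion \cite[Th.~22.5]{Ma86}: a map of finite modules over
a noetherian $R'$-algebra, which is injective on the fibres and has
$R'$-flat target, has $R'$-flat cokernel. Thus $A'/A'_i$ is flat over
$R'$, and so the map
\[
A'/A'_i\too(A'/A'_i)\otimes_{R'}R=A/A_i
\]
is injective for every $i$. This proves the claim. By Case~1,
$\delta(a')$ vanishes near the diagonal. Hence so does $\delta(a)$, and
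$W_{\{a\}}$ is an open equivalence relation by
Lemma~\ref{lemma:relation}.

It remains to find a neighbourhood of the diagonal that is independent
of $a$. For a flat, finitely presented, separable morphism with a
section, the union of the connected components of the fibres that meet
the section is open (\cite[15.6.5]{EGA}, \cite[Tag~055R]{SP}). Apply
this to $\pr_1:U\times_SU\to U$ and the diagonal. We obtain an open
neighbourhood $C$ of the diagonal, whose geometric points are the pairs
lying in the same connected component of a geometric fibre of $U$. On
each such fibre, the equivalence classes of $W_{\{a\}}$ are open, hence
also closed. So $C\subset W_{\{a\}}$ for all $a\in A_\infty$, that is,
$C\subset W_{A_\infty}$.
\end{proof}

\section{Unramified $\Frob$-divided objects}
\label{sec:main}

We prove Theorem~A in~\ref{ss:proof} and give complements
in~\ref{ss:complements}. Throughout, $S$ is a quasi-compact,
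quasi-separated algebraic space of characteristic $p$, and $\sX/S$ is a
flat, finitely presented algebraic stack. Except in
Example~\ref{exam:sharp}, we assume that {\em $S$ is noetherian or
$\sX\to S$ is separable}. The twists $\sX^{(i)}$ then satisfy the same
assumptions.

\subsection{Proof of the main theorem}
\label{ss:proof}

\begin{prop}\label{prop:divided is lc}
Let $(x_i)$ be an $\Frob$-divided object over $\sX$ of a
Deligne-Mumford stack $\sM/S$. Then every $x_i$ is locally constant.
\end{prop}

\begin{proof}
Since $(x_{i+j})_j$ is an $\Frob$-divided object over $\sX^{(i)}$, it is
enough to treat $x_0$. Local constancy can be checked on an \'etale
covering of $S$, so we may assume $S=\Spec R$. Cover $\sX$ by smooth
morphisms $U=\Spec A\to\sX$ such that $x_0|_U$ lifts to a morphism
$v:U\to V$, where $V$ is affine and \'etale over $\sM$. For each $i$,
the morphism $x_0|_U$ factors as
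\[
U\xrightarrow{\ \Frob^i\ }U^{(i)}\too\sX^{(i)}\xrightarrow{\ x_i\ }\sM.
\]
By Lemma~\ref{lemma:lift}, $v$ also factors through $\Frob^i$. Hence
$v^*\mathcal O(V)\subset A_i$ for all $i$, and $v$ factors through
$\Spec A_\infty$. By Theorem~\ref{theo:functions}, it factors through
an \'etale algebraic space over $S$.
\end{proof}

By Lemma~\ref{lemma:etale target} we have
$\Fdiv(\Pi_1(\sX/S))\simeq\Pi_1(\sX/S)$, whence a morphism
$\rho:\sX\to\Fdiv(\Pi_1(\sX/S))$.

\begin{theo}\label{theo:main}
Let $\sM/S$ be a quasi-separated Deligne-Mumford stack. Then
\[
\Phi:\Hom(\Pi_1(\sX/S),\sM)\too\Hom(\sX,\Fdiv(\sM)),\qquad
f\longmapsto\Fdiv(f)\circ\rho
\]
is an equivalence, functorial in $\sX$ and $\sM$.
\end{theo}

\begin{proof}
Functoriality is clear from the definition of $\Phi$. By \eqref{eq:lim}
and Proposition~\ref{prop:divided is lc},
\[
\Hom(\sX,\Fdiv(\sM))=\lim_i\LC(\sX^{(i)},\sM).
\]
By Lemma~\ref{lemma:etale target} and the surjectivity of Frobenius,
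precomposition with Frobenius is a 2-equivalence
$\sfE(\sX^{(i+1)})\to\sfE(\sX^{(i)})$ which leaves the stacks $\sE$
unchanged. It follows from Theorem~\ref{theo:lc} that all transition
functors in the limit are equivalences. So the projection
\[
\Hom(\sX,\Fdiv(\sM))\too\LC(\sX,\sM),\qquad(x_i)\longmapsto x_0
\]
is an equivalence. Its composite with $\Phi$ is the equivalence of
Theorem~\ref{theo:lc}. Hence $\Phi$ is an equivalence.
\end{proof}

\begin{noth}{The stacks of morphisms}\label{noth:stacks}
In \cite{HOR19}, Theorem~A is stated as an isomorphism of stacks and is
proved on global sections. The sections of these stacks over an affine
$S$-scheme $T$ have to be formed with $T$ as the base:
\begin{align*}
\sHom(\Pi_1(\sX/S),\sM)(T)&=\Hom_T(\Pi_1(\sX_T/T),\sM_T),\\
\sHom(\sX,\Fdiv(\sM))(T)&=\Hom_T(\sX_T,\Fdiv_T(\sM_T)).
\end{align*}
This matters because $\Fdiv$ does not commute with arbitrary base
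change. If the second stack were read as an internal Hom into
$\Fdiv_S(\sM)$, the case $\sX=S$ would give $\sM\simeq\Fdiv_S(\sM)$.
That is false for $\sM=\mathbb A^1$ over $\FF_p$, since
$\Fdiv(\mathbb A^1)(\FF_p[t])=\FF_p$.
\end{noth}

\begin{coro}\label{coro:stacks}
If $\sX\to S$ is separable and $\sM/S$ is a quasi-separated
Deligne-Mumford stack, then $\Phi$ defines a bifunctorial isomorphism
of stacks
\[
\sHom(\Pi_1(\sX/S),\sM)\isomto\sHom(\sX,\Fdiv(\sM)).
\]
\end{coro}

\begin{proof}
The target is the limit of the stacks
$T\mapsto\Hom(\sX^{(i)}\times_ST,\sM)$, so it is a stack. The functors
$\Phi$ are compatible with pullback in $T$. They are equivalences by
Theorem~\ref{theo:main}, applied to the separable morphisms
$\sX_T\to T$.
\end{proof}

\subsection{Complements}
\label{ss:complements}

\begin{rema}\label{rema:enlarged}
Define an enlarged pro-groupoid by allowing all \'etale stacks (in a
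fixed universe) in Definition~\ref{defi:Pi1}. With this pro-groupoid,
Theorems~\ref{theo:lc} and~\ref{theo:main} and
Corollary~\ref{coro:stacks} hold for every Deligne-Mumford stack $\sM$.
Indeed, quasi-separatedness of $\sM$ was used only to prove finite
presentation, in the last sentence of the proof of
Lemma~\ref{lemma:isoms} and in Step~3 of the proof of
Theorem~\ref{theo:lc}. Both passages are now simply omitted.
\end{rema}

For separable $\sX$, Romagny \cite[\S\,2.5]{Rom11} constructed the
\'etale algebraic space $\pi_0(\sX/S)$. The morphism
$\sX\to\pi_0(\sX/S)$ is surjective, and is initial among morphisms to
\'etale $S$-spaces.

\begin{coro}\label{coro:coperfection}
Consider the system $\sX\to\sX^{(1)}\to\sX^{(2)}\to\cdots$.
\begin{itemize}
\item[\rm(1)] It has colimit $\Pi_1(\sX/S)$ for morphisms to
pro-objects of quasi-separated Deligne-Mumford $S$-stacks.
\item[\rm(2)] If $\sX\to S$ is separable, it has colimit $\pi_0(\sX/S)$
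for morphisms to algebraic $S$-spaces. In particular, if $S=\Spec R$
and $\sX=\Spec A$, then $\mathcal O(\pi_0(\sX/S))=\lim_iA^{(i)}$.
\end{itemize}
\end{coro}

\begin{proof}
(1) For a constant pro-object this is Theorem~\ref{theo:main} combined
with \eqref{eq:lim}. The general case follows because limits commute
with limits.

(2) Let $M$ be an algebraic space over $S$. By
Remark~\ref{rema:enlarged}, $\lim_i\Hom(\sX^{(i)},M)=\LC(\sX,M)$. In
the proof of Theorem~\ref{theo:lc}, the groupoid
$H\subset E\times_ME$ is now an equivalence relation, so $\sE$ is an
\'etale algebraic space. Thus a morphism is locally constant if and
only if it factors through $\pi_0(\sX/S)$. The factorization is unique
because $\sX\to\pi_0(\sX/S)$ is an fppf surjection. For the last
assertion take $M=\mathbb A^1$.
\end{proof}

\begin{exam}\label{exam:sharp}
Theorem~A can fail when $S$ is not noetherian and $\sX$ is not
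separable. Let $R\subset\FF_p[s,t^{\pm1}]$ be the subring generated by
$t$ and the elements $st^{-n}$ for $n\ge0$. It is a domain in which $t$
is not a unit. Let $A=R[y]/(y^2-ty)$, which is free of rank two over
$R$. Then $A^{(i)}=R[y_i]/(y_i^2-t^{p^i}y_i)$, and Frobenius sends
$y_{i+1}$ to $y_i^p=t^{p^{i+1}-p^i}y_i$. So the elements
\[
a_i=st^{1-p^i}y_i\in A^{(i)}
\]
form an $\Frob$-divided object of $\mathbb A^1$, with $a_0=sy$.

Suppose that $a_0$ factors through an \'etale stack $\sE$. The sections
$y=0$ and $y=t$ agree over the nonempty closed subscheme $t=0$. Hence
the space of isomorphisms between their images in $\sE$ is nonempty,
and it is \'etale over $R$. On this space the values $0$ and $st$ of
$a_0$ along the two sections are equal. This is impossible, since $st$
is a nonzero element of the domain $R$.
\end{exam}

\end{document}
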